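\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\newcommand{\clo}{\overline{\Omega}}

\begin{document}
\title{On bounded extension from singular varieties in strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a holomorphic function on a subvariety of a smoothly bounded strongly pseudoconvex domain has a bounded holomorphic extension if and only if it has uniformly bounded extensions to the Kobayashi balls of a fixed radius. The extension is given by a linear operator. The variety must be defined near the closed domain, but its singularities, codimension and contact with the boundary are arbitrary. We deduce that Henkin's extension theorem holds for a variety exactly when all its rescaled limits at the boundary are reduced. We also solve the corresponding division problem in $H^\infty$.
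\end{abstract}

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded strongly pseudoconvex domain with smooth boundary, and let $V$ be an analytic subset of a neighborhood of $\clo$. A function on $V\cap\Omega$ is \emph{holomorphic} if it is locally the restriction of an ambient holomorphic function. By Cartan's Theorem B it then extends holomorphically to $\Omega$. We say that $V$ has the \emph{extension property} if every bounded holomorphic function on $V\cap\Omega$ has an extension in $H^\infty(\Omega)$. The bounded extension problem asks which functions are restrictions of elements of $H^\infty(\Omega)$, and which varieties have the extension property.

In 1972 Henkin \cite{He} proved the extension property for manifolds transversal to $\partial\Omega$. Transversality was later removed; see \cite{Am} and \cite[Chapter 4]{HL}. Singularities on the boundary change the picture. Diederich and Mazzilli \cite{DM} found an algebraic hypersurface in a ball carrying a bounded holomorphic function without even an $L^2$ extension. The closest positive results we know are due to Alexandre and Mazzilli \cite{AM1}. For singular hypersurfaces, under a transversality assumption, they gave conditions on divided differences which yield extensions in $L^q$ or BMO. In \cite{AM2} they obtained analogous results for division by two functions. Andersson \cite{An} proved $L^p$ extension theorems for non-reduced spaces with smooth support. To our knowledge, both parts of the $H^\infty$ problem have remained open, even for hypersurfaces.

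Our main theorem answers the first part, for arbitrary coherent sheaves.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $\NN\subset\OO^r$ be a coherent analytic subsheaf on a neighborhood of $\clo$, and let $R>0$. A section $f$ of $\OO^r/\NN$ over $\Omega$ has a lift in $H^\infty(\Omega)^r$ if and only if it has uniformly bounded holomorphic lifts on the Kobayashi balls of radius $R$. The lift can be chosen linearly in $f$, with norm at most a constant times the local bound.
\end{thm}

The extension problem is the case where $\NN$ is the ideal sheaf of $V$. For the second part, take points of $V\cap\Omega$ tending to $\partial\Omega$ and rescale the Kobayashi balls around them affinely to unit size. The rescaled ideals of $V$ have a limit, which we call a \emph{boundary limit ideal} (Definition \ref{limit}).

\begin{thm}[Theorem \ref{geo}]\label{Bthm}
The variety $V$ has the extension property if and only if all its boundary limit ideals are radical.
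\end{thm}

Applied to a sheaf of relations, Theorem \ref{A} also decides when a linear system with coefficients holomorphic near $\clo$ has a bounded holomorphic solution. This gives a Brian\c{c}on--Skoda theorem in $H^\infty(\Omega)$ with the same exponent as for germs (Theorem \ref{div}).

The method comes from the work of Douglas, Guo and Wang \cite{DGW} on essential normality. For $h$ holomorphic near $\clo$, they bound $|h(z)f(w)|$ by the size of $hf$ on the Kobayashi ball at $w$, times a power of a normalized distance from $w$ to $z$. They then absorb that power in an integral kernel of high weight. We prove such a two-point inequality for every coherent subsheaf and use it in the same way, with kernels for $\db$. This alone gives a bounded contribution from each dyadic scale, and hence logarithmic growth. To remove the logarithm, we arrange that different scales contribute almost orthogonal vectors of $\C^r$.

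For polynomial ideals, limits under rescaling, uniform local division and point-dependent norms on coefficients appear in the recent proofs of the Arveson--Douglas conjecture by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1,DFT2}. Section 3 is an analytic counterpart of those tools and does not depend on them.

Section 2 collects notation and the results we quote. The inequality is proved in Section 3 and the main theorem in Section 4. Section 5 treats the extension property and division.

\section{Preliminaries}

The following support function is obtained from Forn{\ae}ss's embedding of $\Omega$ into a strictly convex domain and Hefer's lemma.

\begin{lem}[\cite{Fo}]\label{support}
There are a smooth defining function $\rho$ of $\Omega$, a constant $c>0$, and smooth functions $H_j(z,w)$ near $\clo\times\clo$, holomorphic in $z$, such that $H_j(w,w)=\partial\rho(w)/\partial w_j$ and
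\[
v(z,w):=-\rho(w)+\sum_jH_j(z,w)(w_j-z_j)
\]
satisfies $2\,\mathrm{Re}\,v(z,w)\ge-\rho(z)-\rho(w)+c|z-w|^2$ on $\clo\times\clo$.
\end{lem}

\noindent{\bf Notations.} We take $\rho$ smooth on $\C^n$ and normalized so that $\delta:=|\rho|\le1$ on $\Omega$. Fix connected open sets $\clo\subset U\Subset U'$, with $U'$ Stein and so small that the given sheaf is defined on it. The unit ball of $\C^n$ is $\B$. The symbols $\lesssim$ and $\approx$ hide constants independent of the points and functions being estimated. Put
\[
\sigma(z,w)=|z-w|^2+|\partial\rho(w)(z-w)|,\qquad F(z,w)=\delta(z)+\delta(w)+\sigma(z,w),
\]
and $\Lambda(z,w)=F(z,w)/\delta(w)$ for $w\in\Omega$. For $a\in\Omega$ define a positive matrix $L_a$ by
\[
c_*^2\,|L_a^{-1}x|^2=\frac{|x|^2}{\delta(a)}+\frac{|\partial\rho(a)x|^2}{\delta(a)^2},
\]
where $c_*$ is a small constant. Let $T_a\xi=a+L_a\xi$ and $P(a,c)=T_a(c\B)$.

\begin{lem}\label{geom}
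If $c_*$ is small enough, the following hold.
\begin{enumerate}
\item On $U$, both $\sigma$ and $F$ are symmetric and satisfy the triangle inequality, up to constants. Moreover $\Lambda(\zeta,w)\lesssim\Lambda(\zeta,z)\Lambda(z,w)$ for $\zeta\in U$ and $z,w\in\Omega$.
\item $|v|\approx F$ on $\Omega\times\Omega$.
\item If $b\in P(a,1)$, then $b\in\Omega$, $\sigma(b,a)\le\delta(a)\approx\delta(b)$, and $\frac12|L_a^{-1}x|\le|L_b^{-1}x|\le2|L_a^{-1}x|$.
\item $\|L_a\|\le\delta(a)^{1/2}$, $\|L_a^{-1}\|\lesssim\delta(a)^{-1}$, and $1+|T_a^{-1}z|\lesssim\Lambda(z,a)$ for $z\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\partial\rho$ is Lipschitz and $F(\zeta,z),F(z,w)\ge\delta(z)$. Part (2) follows from Lemma \ref{support} and $v=\delta(w)-\partial\rho(w)(z-w)+O(|z-w|^2)$. In (3), $|\rho(b)-\rho(a)|\lesssim\sigma(b,a)\le2c_*\delta(a)$ and $|\partial\rho(b)-\partial\rho(a)|\lesssim c_*\delta(a)^{1/2}$, which give the assertions. Part (4) follows from the definitions.
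\end{proof}

Since $T_a:\B\to\Omega$ decreases the Kobayashi distance, the Kobayashi ball of radius $R$ at $a$ contains $P(a,\tanh R)$.

Put $\beta=\sum(\bar w_j-\bar z_j)dw_j$ and $H=\sum H_jdw_j$. The weighted Koppelman formula of Berndtsson and Andersson takes the following form.

\begin{lem}[\cite{BA}]\label{BA}
Let $q\ge1$, and let $\psi$ be a smooth $\db$-closed $(0,q)$-form on $\Omega$ with $|\psi|\lesssim\delta^{-m}$. If the integer $l$ is large in terms of $m$ and $n$, then for suitable constants $c_k=c_k(n,l,q)$ the kernel
\[
K(z,w)=\sum_{k=0}^{n-1}c_k\Big(\frac{\delta(w)}{v(z,w)}\Big)^{l+k}\frac{\beta\wedge(\db\beta)^{n-1-k}\wedge\big(\db(H/\rho(w))\big)^k}{|z-w|^{2(n-k)}}
\]
gives a smooth solution $K\psi(z)=\int_\Omega K(z,w)\wedge\psi(w)$ of $\db K\psi=\psi$.
\end{lem}

The formula is usually stated for forms smooth on $\clo$. For this version, apply it on $\{\rho+\epsilon<0\}$ and let $\epsilon\to0$. When $z$ stays in a compact set, the kernels are dominated by $C\delta(w)^{l-1}|z-w|^{1-2n}$.

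For a form with values in a finite-dimensional normed space, $\|\psi\|$ denotes the largest norm of a coefficient, and
\[
[\psi]=\delta\|\psi\|+\delta^{1/2}\|\db\rho\wedge\psi\|.
\]

\begin{lem}\label{kernel}
There is a function $\kappa\ge0$ such that, for every choice of norm,
\[
\|K(z,w)\wedge\psi(w)\|\lesssim\Lambda(z,w)^{n+1-l}\kappa(z,w)[\psi](w),\qquad
\int_{t/2<F(z,w)\le t}\kappa(z,w)\,dV(w)\lesssim1,
\]
uniformly in $z,w\in\Omega$ and $t>0$.
\end{lem}

\begin{proof}
We have $(\db(H/\rho))^k=\rho^{-k}(\db H)^k-k\rho^{-k-1}\db\rho\wedge H\wedge(\db H)^{k-1}$. Hence the first estimate holds with
\[
\kappa=F^{-1}|z-w|^{1-2n}+\sum_{k=1}^{n-1}F^{-k-3/2}|z-w|^{2k+1-2n}.
\]
The second is clear for $t$ bounded below. For small $t$, in suitable unitary coordinates centered at $z$, the region lies in $\{|w_1|\lesssim t,\ |w'|\lesssim t^{1/2}\}$. The integral of $|w|^{1-2n}$ over this set is $O(t)$. For $1\le k\le n-1$, that of $|w'|^{2k+1-2n}$ is $O(t^{k+3/2})$.
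\end{proof}

We use Cartan's Theorems A and B, the closedness of coherent subsheaves under locally uniform limits, and H\"ormander's $L^2$ estimates without further comment; see \cite{GR,H1}. We also need two classical division theorems.

\begin{lem}[Malgrange {\cite[Chapter VI]{Ma}}]\label{Mal}
If $A$ is a holomorphic $r\times k$ matrix on $U$, then $A\,C^\infty(U)^k$ is closed in $C^\infty(U)^r$. A sequence of holomorphic matrices which is exact on holomorphic germs is also exact on smooth functions.
\end{lem}

\begin{lem}[Cartan; see {\cite[Section II.D]{GR}}]\label{Car}
Let $A$ be a matrix holomorphic near $0$. There are arbitrarily small compact polydisks $\Delta$ centered at $0$, in suitable linear coordinates, with the following property. If $f$ is holomorphic near $\Delta$ and its germ at $0$ is in the image of $A$, then $f=Ax$ with $x$ holomorphic near $\Delta$ and $\|x\|_\Delta\le C_\Delta\|f\|_\Delta$. Here $\|\cdot\|_\Delta$ is the supremum norm.
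\end{lem}

\section{An Inequality}

Let $W$ be a finite-dimensional Hermitian space. A family of norms $\|\cdot\|_a$, $a\in\Omega$, on $W$ is \emph{moderate} if $\delta(a)^m|e|\lesssim\|e\|_a\lesssim\delta(a)^{-m}|e|$ for some $m$. This section is devoted to the following theorem.

\begin{thm}\label{key}
Let $\NN\subset\OO\otimes W$ be coherent on $U'$, and let $\|\cdot\|_a$ be moderate. There are a finite-dimensional space $W'$ of sections of $\NN$ over $U'$ and a number $N$ such that, for each $c\in(0,1]$, the following holds with constants $c'\in(0,c)$ and $C$ independent of $a\in\Omega$. To each bounded section $f$ of $\NN$ over $P(a,c)$ one can assign, linearly, a holomorphic map $u:P(a,c')\to W'$ such that $u(w)(w)=f(w)$ and
\begin{equation}\label{keyineq}
\|u(w)(z)\|_a\le C\,\frac{F(z,a)^N}{\delta(a)^N}\sup_{P(a,c)}\|f\|_a,\qquad z\in U,\ w\in P(a,c').
\end{equation}
\end{thm}

If $\NN=h\OO$ and $f=hg$, one can take $u(w)(z)=h(z)g(w)$. Then \eqref{keyineq} is a supremum form of \cite[Theorem 3.1]{DGW}. In general the generators must be allowed to change with $a$.

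The proof has three stages. We first divide by fixed generators, losing a power of the scale. Next we show that division is uniform for a convergent sequence of generators whose limiting relations lift. Finally we construct such generators along any sequence of rescalings.

Identify $W$ with $\C^r$. Fix a holomorphic matrix $A$ on $U'$ whose columns are sections of $\NN$ and generate it on $U$. Fix $M\ge1$. A \emph{rescaling of size $t$} is an affine map $T\xi=a+L\xi$ with $a\in\clo$, together with $G\in GL_r(\C)$, such that
\[
\|L\|\le t,\qquad \|L^{-1}\|,\ \|G\|,\ \|G^{-1}\|\le t^{-M}.
\]

\begin{lem}\label{lossy}
There is $M_1$ such that, for every rescaling of sufficiently small size $t$, each bounded section $f$ of $\NN$ over $T(\B)$ equals $Ax$ on $T(\frac12\B)$, with $x$ holomorphic and $\sup|x|\le t^{-M_1}\sup|f|$.
\end{lem}

\begin{proof}
Choose holomorphic matrices $A_1=A,A_2,\dots,A_{n+1}$ on $U$ with $\ker A_q=\operatorname{im}A_{q+1}$ as sheaves. Fix a compact neighborhood $X\subset U$ of $\clo$. By Lemma \ref{Mal} and the open mapping theorem, for each $m$ there is $m'$ such that every element $\gamma$ of $A_qC^\infty(U)$ supported in $X$ equals $A_q\alpha$ with $\|\alpha\|_{C^m(X)}\lesssim\|\gamma\|_{C^{m'}}$.

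Assume $\sup|f|=1$. Take fixed cutoffs in $\B$ and transport them by $T$, obtaining $\chi_0,\dots,\chi_n$ equal to $1$ on $T(\frac34\B)$, with $\chi_{q-1}=1$ near $\operatorname{supp}\chi_q$. Solve successively for smooth $(0,q)$-forms $\alpha_q$:
\[
A_1\alpha_0=\chi_0f,\qquad A_{q+1}\alpha_q=\chi_q\db\alpha_{q-1}\quad(1\le q\le n).
\]
This is possible because $A_q\chi_q\db\alpha_{q-1}=0$. Each $C^m$ norm of $\chi_0f$ and of $\chi_q$ is bounded by a power of $1/t$. Choosing the orders of differentiability backwards from $q=n$, we get all the $\alpha_q$ bounded on $X$ by a fixed power of $1/t$.

On the convex set $T(\frac34\B)$ put $\alpha_n'=\alpha_n$. Given the closed form $\alpha_q'$, solve $\db\eta_q=\alpha_q'$ with an $L^2$ estimate and put $\alpha_{q-1}'=\alpha_{q-1}-A_{q+1}\eta_q$. This form is closed, since $A_{q+1}\alpha_q'=A_{q+1}\alpha_q$. Thus $x=\alpha_0'$ is holomorphic, $Ax=f$, and the $L^2$ norm of $x$ is at most a fixed power of $1/t$. The mean value inequality gives the result.
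\end{proof}

To avoid repeated passage to subsequences, fix a free ultrafilter on $\mathbb N$. From now on, limits in $\nu$ are taken along it. Assertions about sequences are required to hold for \emph{almost all} $\nu$, that is, on a set belonging to the ultrafilter.

The next lemma is the familiar perturbation argument for flat families; compare \cite{Do}.

\begin{lem}\label{stable}
Let $g_\nu\to g$ and $S_\nu\to S$ be holomorphic matrices converging uniformly near $0$. Suppose that $g_\nu S_\nu=0$, and that the columns of $S$ generate $\ker g$ at $0$. Then there are arbitrarily small compact neighborhoods $\Delta$ of $0$ and constants $C$ such that, for almost all $\nu$ and all $x$,
\[
\inf_y\|x-S_\nu y\|_\Delta\le C\|g_\nu x\|_\Delta .
\]
Here $x$ and $y$ range over vectors holomorphic near $\Delta$.
\end{lem}

\begin{proof}
Apply Lemma \ref{Car} to $g\oplus S$. Given $x$, choose $x'$ with $gx'=gx$ and $\|x'\|_\Delta\le C_1\|gx\|_\Delta$. Then choose $y$ with $x-x'=Sy$ and $\|y\|_\Delta\le C_2\|x\|_\Delta$. For almost all $\nu$, independently of $x$,
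\[
\|x-S_\nu y\|_\Delta\le\|x'\|_\Delta+\|(S-S_\nu)y\|_\Delta\le C_1\|g_\nu x\|_\Delta+\tfrac12\|x\|_\Delta.
\]
Apply this to all vectors $x-S_\nu y'$, which have the same image under $g_\nu$, and take the infimum over $y'$.
\end{proof}

Consider rescalings $(T_\nu,G_\nu)$ of sizes $t=t_\nu\to0$. Put $A_\nu=G_\nu(A\circ T_\nu)$, and let $\NN^\nu$ be the sheaf generated by its columns. Call a sequence $e=(e_\nu)$ \emph{admissible} if $e_\nu=A_\nu p_\nu$, where the $p_\nu$ are polynomial vectors of bounded degree with coefficients $O(t^{-m})$ for some $m$.

\begin{lem}\label{gens}
There are matrices $g_\nu$ of a fixed size, with admissible columns, such that:
\begin{enumerate}
\item the columns of $g_\nu$ generate $\NN^\nu$;
\item $|g_\nu(\xi)|\le C(1+|\xi|)^N$ on $T_\nu^{-1}U$ for some $C,N$, and $g_\nu$ tends locally uniformly on $\C^n$ to a polynomial matrix $g$;
\item there are matrices $S_\nu\to S$ on $\frac12\B$ satisfying the hypotheses of Lemma \ref{stable}.
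\end{enumerate}
\end{lem}

\begin{proof}
The algebra is modeled on Nagata's finiteness theorem over valuation rings \cite{Na}. In this proof $\|e\|$ is the sum of the norms of the Taylor coefficients of $e$ at $0$, and $e^{>d}$ is the part of the series of degree greater than $d$.

An admissible sequence is $O(t^{-m})$ on $T_\nu^{-1}U$ for some $m$. This set contains a ball about $0$ of radius $\gtrsim1/t$. Cauchy's estimates give, for every $d$ and a small constant $c$,
\begin{equation}\label{tail}
\|e^{>d}\|=O(t^{d+1-m}),\qquad |e^{>d}(\xi)|\lesssim t^{-m}(t|\xi|)^{d+1}\quad(|\xi|\le c/t).
\end{equation}
If also $\|e\|=O(1)$, it follows that $e$ tends to a polynomial, both in norm and locally uniformly. Moreover $|e(\xi)|\lesssim(1+|\xi|)^N$ on $T_\nu^{-1}U$ for some $N$: use \eqref{tail} when $|\xi|\le c/t$, and $t^{-m}\lesssim|\xi|^m$ otherwise.

\emph{Choice of generators.} Say that an admissible $e$ has \emph{type $d$} if $\|e\|=O(1)$ and $\|e^{>d}\|=O(t^\gamma)$ for some $\gamma>0$. By \eqref{tail}, every bounded admissible sequence has a type. The limits of sequences of type $d$ form a space $J_d$ of polynomial vectors of degree at most $d$. We have $J_d\subset J_{d+1}$ and $\xi_iJ_d\subset J_{d+1}$. After homogenization, $\bigoplus J_d$ is therefore a graded submodule of $\C[\xi_0,\xi]^r$, and so it is finitely generated.

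Choose sequences $g^1,\dots,g^k$ of types $d_1,\dots,d_k$ such that every element of every $J_d$ has the form $\sum q_i\lim g^i$ with $\deg q_i\le d-d_i$. Add the columns of $t^{M}A_\nu$, which are bounded and admissible, to this list. Let $g_\nu$ be the resulting matrix and $g$ its limit. Then (1) and (2) hold. Fix $\gamma>0$ with $\|(g^i)^{>d_i}\|=O(t^{2\gamma})$ for all $i$.

\emph{Approximate division.} Let $e$ be admissible and bounded. We claim that there are polynomial vectors $q_\nu$, of bounded degree and norm, with
\begin{equation}\label{gain}
\|e_\nu-g_\nu q_\nu\|\le t^\gamma .
\end{equation}
Choose $d$ with $\|e^{>d}\|=O(t^{2\gamma})$. Choose a basis $gq^1,\dots,gq^s$ of $J_d$ with $\deg q^j_i\le d-d_i$, and a complement $Y$ of $J_d$ in the polynomial vectors of degree at most $d$. The truncations of $g_\nu q^j$ at degree $d$ tend to this basis. Hence there are bounded scalars $\lambda_{j,\nu}$ for which the truncation of
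\[
e'_\nu=e_\nu-\sum_j\lambda_{j,\nu}g_\nu q^j
\]
lies in $Y$. Also $\|(e')^{>d}\|=O(t^{2\gamma})$. If $\|e'\|>t^\gamma$ for almost all $\nu$, then $e'/\|e'\|$ is admissible of type $d$. Its limit is a vector of norm one in $J_d\cap Y=0$, which is impossible. This proves \eqref{gain}.

The exponent $\gamma$ does not depend on $e$. Given $m$, we may apply \eqref{gain} to the normalized remainder as long as that remainder has norm greater than $t^m$, since the normalized sequence is then admissible. Starting with $e$ itself, after finitely many steps we obtain
\begin{equation}\label{approx}
\|e_\nu-g_\nu q_\nu\|\le t^m,\qquad\|q_\nu\|=O(\|e_\nu\|).
\end{equation}

\emph{Lifting the relations.} Let the columns of $S$ generate the polynomial relations among the columns of $g$. By flatness they also generate the holomorphic relations at every point. The columns of $g_\nu S$ are admissible and tend to $0$. By \eqref{approx} there are $S'_\nu\to0$ with $\|g_\nu(S-S'_\nu)\|=O(t^m)$, where we take $m>2M+M_1$. Since $g_\nu$ contains the columns of $t^MA_\nu$, Lemma \ref{lossy} gives
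\[
g_\nu(S-S'_\nu)=g_\nu S''_\nu\quad\text{on }\tfrac12\B,\qquad \sup|S''_\nu|=O(t^{m-2M-M_1}).
\]
Then $S_\nu=S-S'_\nu-S''_\nu$ satisfies (3).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
Let $W'_\nu=\{Ap:\deg p\le\nu\}$. We claim that some integer $\nu$ has the following property. For every rescaling of size $t<1/\nu$ and every bounded section $f$ of $\NN$ over $T(\B)$, there is a holomorphic $u:T(\nu^{-1}\B)\to W'_\nu$ with $u(w)(w)=f(w)$ and
\[
|Gu(w)(z)|\le\nu(1+|T^{-1}z|)^\nu\sup|Gf|,\qquad z\in U.
\]
Otherwise choose a counterexample $(T_\nu,G_\nu,f_\nu)$ for each $\nu$; necessarily $f_\nu\ne0$. By Lemma \ref{gens} and Theorem B, $G_\nu f_\nu\circ T_\nu=g_\nu x_\nu$ on $\B$. By Lemma \ref{stable} we may modify $x_\nu$ near a fixed $\Delta$ so that $\|x_\nu\|_\Delta\le C\sup|G_\nu f_\nu|$. Then
\[
u(w)(z)=G_\nu^{-1}g_\nu(T_\nu^{-1}z)\,x_\nu(T_\nu^{-1}w)
\]
has the required properties for almost all $\nu$, a contradiction.

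Now let $m$ be the exponent of the moderate family, take $M=2m+3$, and put $W'=W'_\nu$ and $N=\nu$. We are free to decrease $c$. By John's theorem there is $G$ with $|Ge|\approx\|e\|_a$. By Lemma \ref{geom}(4), for small $c$ the map $\xi\mapsto T_a(c\xi)$ and $G$ form a rescaling of size $c\delta(a)^{1/2}<1/\nu$, for all $a\in\Omega$. The claim gives \eqref{keyineq} on $P(a,c/\nu)$.

To make the choice linear, equip $W'$ with a Hermitian norm comparable to
\begin{equation}\label{newnorm}
\|g\|'_a=\sup_{z\in U}\Lambda(z,a)^{-N}\|g(z)\|_a .
\end{equation}
Take the holomorphic solution of $u(w)(w)=f(w)$ on $P(a,c/\nu)$ of least $L^2$ norm. It is linear in $f$, and the mean value inequality gives \eqref{keyineq} with $c'=c/(2\nu)$.
\end{proof}

\section{Main Result}

Let $\NN\subset\OO^r$ be coherent near $\clo$. For a section $f$ of $\OO^r/\NN$ over $\Omega$ and $0<c\le1$, put
\[
\|f\|_{(c)}=\sup_{a\in\Omega}\ \inf\Big\{\sup_{P(a,c)}|\tilde f|:\ \tilde f\text{ is a holomorphic lift of $f$ on }P(a,c)\Big\}.
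\]
Since Kobayashi balls contain such ellipsoids, the next theorem implies Theorem \ref{A}.

\begin{thm}\label{main}
For every $c\in(0,1]$ there is a linear operator $\mathcal E$ which assigns to each $f$ with $\|f\|_{(c)}<\infty$ a lift $\mathcal Ef\in H^\infty(\Omega)^r$, with $\|\mathcal Ef\|_\infty\le C\|f\|_{(c)}$.
\end{thm}

We apply Theorem \ref{key} to norms on $\C^r$ which record approximate orthogonality to $\NN$ at larger scales. Let $\tau=\sup_{\Omega\times\Omega}F$ and $Q(a,t)=\{z\in\Omega:\sigma(z,a)\le t\}$.

\begin{defn}
For $a\in\Omega$ and $0<t\le\tau$, let $\GG(a,t)$ be the set of sections $g$ of $\NN$ over $\Omega$ such that
\[
|g(\zeta)|\le1,\qquad|g(\zeta)-g(\zeta')|\le\big(\sigma(\zeta,\zeta')/t\big)^{1/2}\qquad(\zeta,\zeta'\in Q(a,t)).
\]
For $e\in\C^r$ define
\[
\|e\|_{0,a}=|e|+\sup_{0<t\le\tau}\ \sup_{g\in\GG(a,t)}\Big(\frac{t}{\delta(a)}\Big)^{1/4}|\langle e,g(a)\rangle|.
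\]
\end{defn}

\begin{lem}\label{compare}
For $z,w\in\Omega$ and $g\in\GG(z,t)$,
\[
|\langle e,g(z)\rangle|\lesssim\big(F(z,w)/t\big)^{1/4}\|e\|_{0,w}.
\]
Consequently $\|e\|_{0,z}\lesssim(F(z,w)/\delta(z))^{1/4}\|e\|_{0,w}$.
\end{lem}

\begin{proof}
Let $C_1$ be a large constant. The estimate is trivial if $t\le C_1F(z,w)$. Otherwise $Q(w,t/C_1)\subset Q(z,t)$, so $g\in\GG(w,t/C_1)$. Hence $|\langle e,g(w)\rangle|\le(C_1\delta(w)/t)^{1/4}\|e\|_{0,w}$. Finally, $|g(z)-g(w)|\le(F(z,w)/t)^{1/2}$.
\end{proof}

\begin{lem}\label{minimal}
Suppose $\|f\|_{(c)}\le1$, and let $f_a$ be the holomorphic lift of $f$ on $P(a,c)$ of least $L^2$ norm. Then $\|f_a(z)\|_{0,a}\lesssim1$ for $z\in P(a,c/2)$.
\end{lem}

\begin{proof}
Use normalized volume on $P(a,c)$, so that $\|f_a\|_{L^2}\le1$. The mean value inequality bounds $|f_a(z)|$, and with it the terms with $t\le\delta(a)$.

Let $t>\delta(a)$ and $g\in\GG(a,t)$, and put $\varphi=\langle f_a,g(a)\rangle$. This function is holomorphic, so $\varphi g$ is an $L^2$ section of $\NN$ and is orthogonal to $f_a$. Therefore
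\[
\|\varphi\|_{L^2}^2=\int\langle f_a,\varphi\,(g(a)-g)\rangle\le(\delta(a)/t)^{1/2}\|\varphi\|_{L^2}.
\]
It follows that $|\varphi|\lesssim(\delta(a)/t)^{1/2}$ on $P(a,c/2)$.
\end{proof}

\begin{lem}\label{orth}
If $e_0,e_1,\ldots\in\C^r$ and $|\langle e_j,e_k\rangle|\le2^{-|j-k|/4}$ for all $j,k$, then $\sum|e_k|\le C_r$.
\end{lem}

\begin{proof}
For $0<s\le1$ let $m(s)$ be the least positive integer with $r2^{-m(s)/4}<s^2$. A residue class modulo $m(s)$ contains at most $r$ indices with $|e_k|\ge s$. Indeed, $r+1$ such vectors would have a strictly diagonally dominant Gram matrix and would be independent. Thus $\sum|e_k|\le\int_0^1r\,m(s)\,ds<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume $\|f\|_{(c)}\le1$. Every construction below is linear in $f$.

\medskip\noindent\emph{Step 1: a normed complex.} Start with $W_0=\C^r$, $\NN_0=\NN$ and the norms $\|\cdot\|_{0,a}$. Given these objects with index $q-1$, let $W_q$ be the space from Theorem \ref{key}, and let $\|\cdot\|_{q,a}$ be the norm \eqref{newnorm}. Define $A_q(z):W_q\to W_{q-1}$ by $A_q(z)g=g(z)$, and let $\NN_q$ be the coherent sheaf $\ker A_q$. Then
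\[
A_qA_{q+1}=0,\qquad\|A_q(z)g\|_{q-1,z}\lesssim\|g\|_{q,z}.
\]
By Lemma \ref{compare}, Lemma \ref{geom}(1) and induction, there are numbers $N_q$ with
\begin{equation}\label{temper}
\|g\|_{q,z}\lesssim\Lambda(z,w)^{N_q}\Big(\frac{F(z,w)}{\delta(z)}\Big)^{1/4}\|g\|_{q,w}.
\end{equation}
Fixing one of the two points shows that each family is moderate. So the construction continues up to $q=n$.

\medskip\noindent\emph{Step 2: cochains.} Call a tuple $(a_0,\dots,a_q)$ \emph{$s$-close} if $a_i\in P(a_j,s)$ for all $i,j$. Put $c_0=c/2$ and $f^0_a=f_a$, as in Lemma \ref{minimal}. For $1\le q\le n$ we construct $c_q>0$ and, for all $c_q$-close tuples, holomorphic maps $f^q_{a_0\dots a_q}:P(a_0,c_q)\to W_q$ with
\begin{equation}\label{cech}
A_qf^q_{a_0\dots a_q}=\sum_{i=0}^q(-1)^if^{q-1}_{a_0\dots\widehat{a_i}\dots a_q},\qquad\|f^q_{a_0\dots a_q}\|_{q,a_0}\lesssim1.
\end{equation}
If the tuple is $c_{q-1}/4$-close, the alternating sum is defined on $P(a_0,c_{q-1}/4)$ by Lemma \ref{geom}(3). It is uniformly bounded in $\|\cdot\|_{q-1,a_0}$ by \eqref{temper}. It is a section of $\NN_{q-1}$: for $q=1$ it is a difference of two lifts, and for $q>1$ its image under $A_{q-1}$ is a double coboundary. Theorem \ref{key} now supplies $c_q<c_{q-1}/4$ and $f^q$.

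The norms $|L_a^{-1}x|$ are slowly varying. By \cite[Section 1.4]{H2} there is a smooth, locally finite partition of unity $\{\chi_j\}$ on $\Omega$ of bounded overlap, with $\operatorname{supp}\chi_j\subset P(a_j,c_n/8)$ and $|d\chi_j(z)x|\lesssim|L_z^{-1}x|$. Centers whose supports have a common point are $c_n$-close. Put
\[
\phi_q=\sum_{j_0,\dots,j_q}f^q_{a_{j_0}\dots a_{j_q}}\,\chi_{j_0}\,\db\chi_{j_1}\wedge\dots\wedge\db\chi_{j_q}.
\]
Then $|\phi_0|\lesssim1$. By \eqref{cech} and $\sum\db\chi_j=0$, we have $\db\phi_{q-1}=A_q\phi_q$.

Each $\db\chi_j$ has the form $O(\delta^{-1})\db\rho+O(\delta^{-1/2})$. A product of $q$ of them is therefore $O(\delta^{-(q+1)/2})$, and its product with $\db\rho$ is $O(\delta^{-q/2})$. Write $[\cdot]_q(w)$ for $[\cdot](w)$ computed in the norm $\|\cdot\|_{q,w}$. We have shown that
\[
[\phi_q]_q\lesssim\delta^{-(q-1)/2},\qquad1\le q\le n.
\]

\medskip\noindent\emph{Step 3: solving $\db$.} Define
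\[
\psi_n=\phi_n,\qquad\psi_{q-1}=\phi_{q-1}-A_qK\psi_q\quad(q=n,\dots,1).
\]
We show by descending induction that $\psi_q$ is smooth and closed, and that
\begin{equation}\label{psi}
[\psi_q]_q\lesssim\delta^{-(q-1)/2},\qquad1\le q\le n.
\end{equation}
The exponents in \eqref{temper} and \eqref{psi} do not depend on the weight $l$ of $K$, so $l$ can be fixed large enough for all the steps.

The case $q=n$ is clear. Given the assertion for $q$, Lemma \ref{BA} applies, and $\db\psi_{q-1}=A_q(\phi_q-\psi_q)=0$. If $q\ge2$, we use Lemma \ref{kernel} and \eqref{temper}. The weight absorbs all powers of $\Lambda$, so
\[
\|K\psi_q(z)\|_{q,z}\lesssim\int_\Omega\kappa(z,w)\Big(\frac{F(z,w)}{\delta(z)}\Big)^{1/4}F(z,w)^{-(q-1)/2}\,dV(w)\lesssim\delta(z)^{-(q-1)/2}.
\]
The last step sums over dyadic values of $F\ge\delta(z)$ and uses $(q-1)/2>1/4$. Since $[\cdot]\lesssim\delta^{1/2}\|\cdot\|$, we obtain \eqref{psi} for $q-1$.

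Set $\mathcal Ef=\psi_0$, a holomorphic map. Locally its difference with a lift of $f$ is holomorphic and is a combination of sections of $\NN$ with smooth coefficients. Take Taylor series at a point $z$ and discard the terms containing conjugate variables. The difference then lies in $\NN_z+\mathfrak m_z^k\OO_z^r$ for every $k$, and hence in $\NN_z$ by Krull's theorem. Thus $\mathcal Ef$ lifts $f$.

\medskip\noindent\emph{Step 4: boundedness.} Fix $z\in\Omega$ and put $t_k=2^{-k}\tau$. Define
\[
g_k=\int_{t_k/2<F(z,w)\le t_k}K(z,w)\wedge\psi_1(w)\in W_1.
\]
Only finitely many $g_k$ are nonzero, and $\mathcal Ef(z)=\phi_0(z)-\sum_kg_k(z)$.

Let $w$ belong to the $k$-th region, write $\Lambda=\Lambda(z,w)$, and let $g\in W_1$ satisfy $\|g\|_{1,w}\le1$. By \eqref{newnorm},
\begin{equation}\label{local}
|g(\zeta)|\le\|g(\zeta)\|_{0,w}\lesssim\Lambda^N\qquad\text{for }\zeta\in U,\ \sigma(\zeta,z)\lesssim t_k.
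\end{equation}
For $\zeta'\in Q(z,t_k)$ and a small fixed $\eta$, this applies on the ellipsoid
\[
|\zeta-\zeta'|^2/t_k+|\partial\rho(\zeta')(\zeta-\zeta')|^2/t_k^2<\eta^2,
\]
which lies in $U$ although it may leave $\Omega$. Use the Schwarz lemma inside the ellipsoid and \eqref{local} outside it. This gives
\[
|g(\zeta)-g(\zeta')|\lesssim\Lambda^N(\sigma(\zeta,\zeta')/t_k)^{1/2},\qquad\zeta,\zeta'\in Q(z,t_k).
\]
Hence $g\in C\Lambda^N\GG(z,t_k)$. Also, Lemma \ref{compare} with $e=g(z)$ gives
\[
|\langle g(z),g'(z)\rangle|\lesssim\Lambda^N(t_k/t)^{1/4},\qquad g'\in\GG(z,t).
\]

Both conclusions bound a seminorm of $g$, so they can be integrated. By Lemma \ref{kernel} and \eqref{psi}, $\Lambda^N\|K(z,w)\wedge\psi_1(w)\|_{1,w}\lesssim\kappa(z,w)$, and the integral of $\kappa$ over each region is bounded. Consequently
\[
g_k\in C\,\GG(z,t_k),\qquad|\langle g_k(z),g'(z)\rangle|\lesssim(t_k/t)^{1/4}\quad(g'\in\GG(z,t)).
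\]
Taking $g'=g_j/C$ with $j\le k$, we find $|\langle g_k(z),g_j(z)\rangle|\lesssim2^{-(k-j)/4}$. Lemma \ref{orth} yields $\sum|g_k(z)|\lesssim1$, uniformly in $z$.
\end{proof}

\section{The Extension Property}

Let $V$ be an analytic subset of a neighborhood of $\clo$, and let $\NN$ be its ideal sheaf.

\begin{defn}\label{limit}
Let $a_\nu\in V\cap\Omega$ with $\delta(a_\nu)\to0$. Put $T_\nu=T_{a_\nu}$ and $V_\nu=T_\nu^{-1}V$. The \emph{boundary limit ideal} of this sequence is the ideal $J\subset\OO_0$ of germs which are uniform limits, on some neighborhood of $0$, of holomorphic functions $\varphi_\nu$ vanishing on $V_\nu$. As before, limits are taken along the fixed ultrafilter.
\end{defn}

\begin{thm}\label{geo}
The variety $V$ has the extension property if and only if every boundary limit ideal of $V$ is radical.
\end{thm}

Apply Lemma \ref{gens} with $G_\nu=1$ and $t_\nu=\delta(a_\nu)^{1/2}$. It gives rows $g_\nu\to g$ of some length $k$, and relations $S_\nu\to S$. The entries of $g$ generate $J$. Indeed, they belong to $J$. Conversely, Theorem B and Lemma \ref{stable} write any convergent sequence $\varphi_\nu$ as $g_\nu x_\nu$ with $x_\nu$ uniformly bounded near $0$, and Montel's theorem applies. Let $Z\subset\C^n$ be the zero set of $g$.

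Select $p\le n$ entries $\gamma_\nu$ of $g_\nu$. Let $D_\nu$ be the product of a $p\times p$ minor of the Jacobian of $\gamma_\nu$ and a $(k-p)\times(k-p)$ minor of $S_\nu$ taken from the rows of the unselected entries. The selections are independent of $\nu$, and empty minors equal $1$. We call the finitely many sequences obtained in this way \emph{denominators}.

\begin{lem}\label{denom}
Let $D_\nu$ be a denominator. Let $f_\nu$ be holomorphic on $\B$, with $|f_\nu|\le1$ on $V_\nu\cap\B$. Then $D_\nu^{2n+3}f_\nu$ agrees on $V_\nu\cap\frac18\B$ with a holomorphic function on $\frac18\B$ that is bounded independently of $\nu$.
\end{lem}

\begin{proof}
We drop the index $\nu$. By Cramer's rule, $V$ coincides with $\{\gamma=0\}$ on $\{D\ne0\}$. The cases $D\equiv0$ and $p=0$ are thus trivial.

The functions $\gamma$ and $D$ have uniformly bounded derivatives on $\frac38\B$, and the selected block of the Jacobian has an inverse of norm $\lesssim1/|D|$. The quantitative inverse function theorem gives uniform constants $\eta,\epsilon>0$ with the following property. Let $\xi\in\frac14\B$ satisfy $|\gamma(\xi)|<\epsilon|D(\xi)|^2$. If only the $p$ variables of that block are varied, then $\gamma$ has exactly one zero $\pi(\xi)$ within distance $\eta|D(\xi)|$ of $\xi$. It lies within half that distance, and $D(\pi(\xi))\neq0$. Thus $\pi$ is holomorphic, takes values in $V$, and fixes the points of $V$.

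On the pseudoconvex set $\frac14\B\setminus\{D=0\}$ put $\chi=\chi_0(|\gamma|/(\epsilon|D|^2))$, where $\chi_0$ is smooth, equal to $1$ on $[0,\frac13]$, and zero beyond $\frac23$. On the support of $\db\chi$ we have $|\gamma|\approx|D|^2$ and $|\db\chi|\lesssim|D|^{-2}$. Hence the closed form $\omega=D^{2n+2}(f\circ\pi)\db\chi$ satisfies $|\omega|\lesssim|\gamma|^p$.

Solve $\db u=\omega$ with $\int|u|^2|\gamma|^{-2p}\lesssim1$. Then $u$ vanishes on the codimension $p$ manifold $\{\gamma=0\}$. The holomorphic function $\chi D^{2n+2}(f\circ\pi)-u$ has bounded $L^2$ norm, so it extends across $\{D=0\}$ and is uniformly bounded on $\frac18\B$. Its product with $D$ is the required function.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{geo}]
\emph{Necessity.} The bounded holomorphic functions on $V\cap\Omega$ form a Banach space \cite[Section V.B]{GR}. By the open mapping theorem, the extension property holds with a norm estimate. The radical of $J$ is generated by the polynomials vanishing on $Z$ \cite{Se}. Let $P$ be such a polynomial, of degree $m$, and put
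\[
\Phi_\nu(z)=P(T_\nu^{-1}z)\big(\delta(a_\nu)/v(z,a_\nu)\big)^{m+1}.
\]
By Lemma \ref{geom}, $|\Phi_\nu(T_\nu\xi)|\lesssim|P(\xi)|(1+|\xi|)^{-m-1}$ whenever $T_\nu\xi\in\Omega$. Every bounded sequence $\xi_\nu\in V_\nu$ has its limit in $Z$, since $g_\nu\to g$ locally uniformly. Therefore $\sup_{V\cap\Omega}|\Phi_\nu|\to0$.

Choose $\Phi'_\nu\in H^\infty(\Omega)$ with the same restriction to $V$ and with $\|\Phi'_\nu\|_\infty\to0$. The functions
\[
\big((\Phi_\nu-\Phi'_\nu)\,(v(\cdot,a_\nu)/\delta(a_\nu))^{m+1}\big)\circ T_\nu
\]
vanish on $V_\nu$ and tend to $P$ uniformly on $\B$. So $P\in J$, and $J$ is radical.

\emph{Sufficiency.} Let $f$ be holomorphic on $V\cap\Omega$ with $|f|\le1$, and let $\tilde f$ be any holomorphic extension to $\Omega$. Suppose that $f$ has no bounded extension. By Theorem \ref{main}, $\|f\|_{(c)}=\infty$ for every $c$. An ellipsoid $P(a,c)$ containing a point $b\in V$ lies in $P(b,4c)$. Hence there are $a_\nu\in V\cap\Omega$ such that $f$ has no extension to $P(a_\nu,1/\nu)$ bounded by $\nu$. Since $\tilde f$ is locally bounded, $\delta(a_\nu)\to0$. Put $f_\nu=\tilde f\circ T_\nu$.

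By hypothesis and coherence, $g$ generates the ideal sheaf of $Z$ near $0$. At a nearby regular point of $Z$, select entries of $g$ which generate this ideal and have independent differentials. The other entries are combinations of these, so the corresponding rows of $S$ have full rank at that point. Thus the limit of some denominator does not vanish there.

It follows that some fixed linear combination $\Theta_\nu$ of the powers $D_\nu^{2n+3}$ has a limit $\Theta$ which vanishes identically on no component of the germ of $Z$ at $0$. Since $J$ is radical, $\Theta$ is not a zero divisor modulo $J$.

By Lemma \ref{denom} and Theorem B, there are holomorphic $x_\nu$ such that $\Theta_\nu f_\nu+g_\nu x_\nu$ is uniformly bounded on $\frac18\B$. Consider the matrices
\[
\begin{pmatrix}\Theta_\nu&g_\nu\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&g_\nu\\S_\nu&-\Theta_\nu I\end{pmatrix}.
\]
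Their product is zero. If germs $x_0,x$ satisfy $\Theta x_0+gx=0$, then $x_0=gy$ for some $y$, and $x+\Theta y$ lies in the image of $S$. So Lemma \ref{stable} applies to these matrices and the vectors $(f_\nu,x_\nu)$. The first component gives $y_\nu$ with $\|f_\nu-g_\nu y_\nu\|_\Delta\le C$. Thus $f$ has an extension to $T_\nu(\Delta)$ bounded by $C$, for almost all $\nu$. This contradicts the choice of $a_\nu$.
\end{proof}

\subsection{Division in $H^\infty$}

\begin{thm}\label{div}
\begin{enumerate}
\item Let $A$ be a matrix holomorphic near $\clo$, and let $f$ be a holomorphic vector on $\Omega$. The equation $Ax=f$ has a bounded holomorphic solution on $\Omega$ if and only if, for some $c\in(0,1]$, it has uniformly bounded holomorphic solutions on the sets $P(a,c)$.
\item Let $h=(h_1,\dots,h_k)$ be holomorphic near $\clo$, and let $m=\min(n,k)$. Every holomorphic function $f$ on $\Omega$ with $|f|\lesssim|h|^m$ belongs to $\sum h_iH^\infty(\Omega)$.
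\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Theorem \ref{main} to $\NN=\ker A$ and the section defined by the local solutions.

For (2), assume $h\not\equiv0$ on $\Omega$. Near each point of $\clo$ there is an $m$-tuple $h'$ of linear combinations of the $h_i$ with $|h'|\approx|h|$, as in \cite{BS}. For small $c$, finitely many such tuples serve for all the sets $P(a,c)$. Put $\mu=\sup_{P(a,c)}|h'|$ and $\hat h(\xi)=h'(T_a(c\xi))/\mu$.

The order of vanishing of $h'$ on $\clo$ is at most some $d$, so Cauchy's estimates give $\mu\gtrsim\delta(a)^d$. Taylor's formula of order $2d$ then shows that $\hat h$ is uniformly bounded on $5\B$. Since $\sup_\B|\hat h|=1$, the exponential integrability theorem for plurisubharmonic functions \cite[Theorem 4.4.5]{H1} gives $\int_\B|\hat h|^{-2\epsilon}\lesssim1$ for some $\epsilon>0$ independent of $a$.

Hence $\hat f(\xi)=f(T_a(c\xi))/\mu^m$ satisfies $\int_\B|\hat f|^2|\hat h|^{-2(m+\epsilon)}\lesssim1$. Skoda's division theorem \cite{Sk} gives $\hat f=\sum\hat h_ix_i$ with $\int_\B|x|^2\lesssim1$. As $\mu^{m-1}\lesssim1$, we obtain uniformly bounded solutions on $P(a,c/2)$, and (1) applies.
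\end{proof}

Two remarks conclude the paper.

\begin{rem}
For a hypersurface with local minimal defining function $h$, \eqref{tail} and Lemma \ref{stable} show that $J$ is generated by the polynomial $\lim h\circ T_\nu/\sup_\B|h\circ T_\nu|$. In unitary coordinates with $\xi_1$ normal, and with $\delta=\delta(a_\nu)$,
\[
h\circ T_\nu=\delta^{1/2}\ell_\nu(\xi')+\delta\big(\alpha_\nu\xi_1+q_\nu(\xi')\big)+O(\delta^{3/2}),
\]
where $\ell_\nu$ is linear and $q_\nu$ is quadratic.

Suppose that at every singular point of $V$ on $\partial\Omega$, the Hessian of $h$ has rank at least two on the complex tangent space. Then each limit is linear, or contains $\xi_1$ linearly, or is a quadratic polynomial whose leading form has rank at least two. It is therefore square-free, and $V$ has the extension property. For $n\ge4$ this covers ordinary double points in any position.

In contrast, for $h=z_2(z_2+z_1-1)$ in the ball of $\C^2$, the points $(1-1/\nu,0)$ give the limit $\xi_2^2$. This node does not have the extension property.
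\end{rem}

\begin{rem}
Whether or not $V$ has the extension property, $\Phi\mapsto\Phi-\mathcal E(\Phi|_V)$ is a bounded projection of $H^\infty(\Omega)$ onto the ideal of functions vanishing on $V$. The continuation of $V$ across $\partial\Omega$ is used both in Theorem \ref{key} and in Step 4 of the main proof. Our results do not cover varieties defined only inside $\Omega$.
\end{rem}

\end{document}
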